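# Stability thresholds and homoclinic bifurcation of a pair of coupled thermo-optical MEMS oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third order model of two spring-coupled thermo-optical oscillators due to Rand, Zehnder, Shayak and Bhaskar is analyzed rigorously for small optical offset $p$. The stability of the in-phase and out-of-phase modes is determined over the whole range $0<\alpha<\infty$ of coupling stiffness. Each mode changes stability exactly once. The out-of-phase threshold, previously located numerically, is $\alpha_*+O(p)$, where $\alpha_*=0.9173\ldots$ is the positive root of $256\alpha^3+148\alpha^2-204\alpha-135$. The homoclinic bifurcation seen in simulations is proved to exist by a shooting argument, which applies to every pair of identical reactively coupled Stuart–Landau oscillators with shear above $1/\sqrt3$. It yields attracting tori and a homoclinic orbit of the full system. The existence of the separatrix cycle of the slow flow is also proved.

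## 1 Introduction

A micromechanical beam lit by a steady laser can oscillate spontaneously. The light it absorbs depends on its distance from the substrate, and the resulting heat deflects it. Rand, Zehnder, Shayak and Bhaskar [1] reduced this feedback to a third order model and joined two copies by a spring:

$$\ddot z_j+z_j=T_j+\alpha(z_k-z_j),\qquad \dot T_j+T_j=z_j^2-pz_j,\qquad \{j,k\}=\{1,2\}.\tag{1}$$

Here $z_j$ is a displacement, $T_j$ a temperature, $p>0$ the offset from the absorption minimum, and $\alpha>0$ the coupling stiffness.

At $p=0.1$ they found the in-phase (IP) mode to be stable for $\alpha>0.057$ and the out-of-phase (OP) mode for $\alpha<0.88$. The first value came from formal perturbation theory. The second came from numerical integration, and their slow flow does not detect it. They also found numerically a Hopf bifurcation, a homoclinic bifurcation in which two cycles are glued into one, and an unstable cycle between the two modes, which they called the separatrix.

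Detuning was later treated by perturbation and numerical methods [2], and bistability has been observed in devices [3]. The slow flow of Eq. (1) is a pair of Stuart–Landau oscillators with reactive coupling. Such pairs were studied by Aronson, Ermentrout and Kopell [4], Ivanchenko et al. [5] and Pérez-Cervera et al. [6]. Röhm, Lüdge and Schneider [7] obtained their asymmetric locked states in closed form. To our knowledge, neither a formula for the OP threshold nor a proof of the homoclinic bifurcation has been given.

Both are supplied here, without computer assistance. Theorem 1 follows from variational equations, with errors controlled uniformly in $\alpha$. Theorem 2 follows from shooting, a strategy used for the Lorenz equations by Hastings and Troy [8], Chen [9] and Leonov [10]. The new ingredient is a set of variables whose signs can change only in a restricted order. Theorems 3 and 4 give further global information and carry the bifurcation back to Eq. (1).

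A periodic motion is called *stable* if its nontrivial Floquet exponents have negative real parts, and *unstable* if one has positive real part.

## 2 Limit cycle of one oscillator

Put $\nu=\Omega^2=1+2\alpha$ and

$$P(s)=(s+1)(s^2+1),\qquad Q(s)=(s+1)(s^2+\nu),$$
$$\sigma=\frac1{1+\nu},\qquad \rho=\frac1{Q'(i\Omega)}=-\frac\sigma2\Big(1+\frac i\Omega\Big).$$

A single oscillator obeys $P(D)z=z^2-pz$, where $D=d/dt$. It will be useful to solve a slightly more general problem. Let $\Lambda_n=P$ for even $n$ and $\Lambda_n=Q$ for odd $n$, and seek a real function $z=\sum z_ne^{in\omega t}$ with

$$\Lambda_n(in\omega)z_n=(z^2-pz)_n,\qquad z_{\pm1}=\varepsilon.\tag{2}$$

In this section, subscripts denote Fourier coefficients. The case $\nu=1$ is the single oscillator. Error constants are independent of $\nu\ge1$ unless a bounded range is specified.

For $|\omega-\Omega|\le1/4$ and $|n|\ge2$, one has $|\Lambda_n(in\omega)|\ge\text{const}\cdot\nu|n|^3$. Also $\Lambda_0(0)=1$. The equations with $n\ne\pm1$ can therefore be solved by contraction in $\ell^1$:

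$$z_0=2\varepsilon^2+O(\varepsilon^4+|p|\varepsilon^2),\qquad z_2=\frac{\varepsilon^2}{P(2i\omega)}+O\Big(\frac{\varepsilon^4+|p|\varepsilon^2}{\nu}\Big),\qquad \sum_{n\ge3}|z_n|=O(\varepsilon^3/\nu).$$

With $G=2z-p$, the remaining equation is

$$Q(i\omega)=G_0+2z_2+O(\varepsilon^4/\nu).\tag{3}$$

Its left side equals $(i+1/\omega)d$, where $d=\omega(\nu-\omega^2)$. The implicit function theorem applies uniformly to the real unknowns $(d,p)$ and gives $p=O(\varepsilon^2)$ and $\omega=\Omega+O(\varepsilon^2/\nu)$.

Multiply Eq. (3) by $1+i/\omega$, which makes its left side imaginary, and take real parts. Since $\operatorname{Re}[(1+i/\Omega)/P(2i\Omega)]=-3/(16\nu^2-1)$, this gives

$$G_0=\frac{6\varepsilon^2}{16\nu^2-1}+O(\varepsilon^4/\nu),\qquad p=\Big(4-\frac6{16\nu^2-1}\Big)\varepsilon^2+O(\varepsilon^4).\tag{4}$$

The solution thus exists for all small $p>0$, uniformly in $\nu$. It is analytic in $(\varepsilon,\nu)$, and $\varepsilon\to-\varepsilon$ is a half-period shift. Analytic quantities unaffected by this shift are analytic in $(p,\nu)$.

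A perturbation $e^{\lambda t}\sum v_ne^{in\omega t}$ satisfies

$$\Lambda_n(\lambda+in\omega)v_n=(Gv)_n.\tag{5}$$

For $\lambda$ near zero and bounded $\nu$, only $v_{\pm1}$ are resonant. To leading order, $v_0=2\varepsilon(v_1+v_{-1})$ and $v_2=2\varepsilon v_1/P(2i\Omega)$. Using Eq. (3), one obtains, up to $O(p^2)$,

$$\lambda v_1=g(v_1+v_{-1}),\qquad\lambda v_{-1}=\bar g(v_1+v_{-1}),\qquad g=\rho\Big(4+\frac2{P(2i\Omega)}\Big)\varepsilon^2.\tag{6}$$

One exponent is exactly zero by time translation. The other is $2\operatorname{Re}g+O(p^2)=-\sigma p+O(p^2)$.

For $\nu=1$ the third exponent is near $-1$, so the single oscillator has a stable cycle. For this cycle,

$$\varepsilon^2=\frac{5p}{18}+O(p^2),\qquad g=-\frac p4(1+ic)+O(p^2),\qquad c=\frac{31}{27}.\tag{7}$$

## 3 Coupled pair of oscillators and variational equations

In the variables $x=(z_1+z_2)/2$ and $y=(z_1-z_2)/2$, Eq. (1) becomes

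$$P(D)x=x^2+y^2-px,\qquad Q(D)y=2xy-py.$$

The IP mode has $y=0$, with $x$ the single oscillator cycle. Taking $x$ and $y$ to be the even and odd harmonics of the solution of Eq. (2) gives the OP mode. It satisfies $z_2(t)=z_1(t+\pi/\omega)$ exactly.

The stability of the OP mode is governed by the linearized half-period map followed by exchange of the oscillators. The multipliers of this map are $e^{\lambda\pi/\omega}$, with $\lambda$ given by Eq. (5).

For bounded $\alpha$, each mode has two exponents with real part near $-1$ and the two exponents of Eq. (6). The remaining pair decides stability.

Consider small $\alpha$ first. For the remaining pair, the resonant harmonics of the perturbation carry $Q$ in place of $P$ for the IP mode, and $P$ in place of $Q$ for the OP mode. (In the OP case, shift $\lambda$ by $i\omega$.) Since $(Q-P)(i)/P'(i)=-i\alpha$, the reduction leading to Eq. (6) now gives the matrix

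$$\begin{pmatrix}g\pm i\alpha&g\\ \bar g&\bar g\mp i\alpha\end{pmatrix}+O(p^2+\alpha^2).$$

Here $g$ is as in Eq. (7), and the upper sign refers to the IP mode.

The exact pair solves $\lambda^2+e_1\lambda+e_0=0$. The coefficients are analytic in $(p,\alpha)$, because they come from a separated two-dimensional spectral subspace. At $p=0$ the pair is imaginary, so $e_1(0,\alpha)=0$. At $\alpha=0$ the relative phase is neutral, so $e_0(p,0)=0$. Hence

$$e_1=p\Big[\frac12+O(p+\alpha)\Big],\qquad e_0=\alpha\Big[\alpha\mp\frac{31p}{54}+O(p^2+\alpha^2)\Big].\tag{8}$$

There is therefore an $\alpha_0\in(0,1/2)$, independent of small $p$, such that the OP mode is stable on $(0,\alpha_0]$. In the same interval the IP mode changes stability exactly once, at $\alpha=31p/54+O(p^2)$. In the rest of this section $\alpha\ge\alpha_0$.

### 3.1 Stability of the IP mode

Perturbations of $x$ are those of the single oscillator. Perturbations of $y$ obey $Q(D)v=G(t)v$, where $G$ belongs to the cycle with $\nu=1$. By partial fractions, $v=b_++b_-+h$ with

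$$\dot b_+=i\Omega b_++\rho Gv,\qquad \dot b_-=-i\Omega b_-+\bar\rho Gv,\qquad\dot h=-h+\sigma Gv.$$

Every term containing $G$ has a coefficient of size $O(\sigma)$.

Expand a solution $e^{\lambda t}\Phi(t)$, with $\Phi$ periodic, to second order in $\varepsilon$ about $e^{i\Omega t}(1,0,0)$. The divisors are $in\omega$ with $n\neq0$, $i(2\Omega+n\omega)$ and $1+i(\Omega+n\omega)$, where $|n|\le2$. They are bounded away from zero uniformly for $\alpha\ge\alpha_0$. The truncated expansion therefore has $\Phi=(1,0,0)+O(\sigma\varepsilon)$, residual $O(\sigma\varepsilon^3)$, and

$$\lambda=i\Omega+\rho\varepsilon^2\Big[\frac25+\frac4{Q(i\Omega+i)}+\frac4{Q(i\Omega-i)}\Big].$$

Because $\operatorname{Re}[(1+i/\Omega)/Q(i\Omega\pm i)]=\mp1/[\Omega(\nu\pm2\Omega+2)]$,

$$\operatorname{Re}\lambda=-\sigma\varepsilon^2\Big(\frac15+\frac8{\nu^2+4}\Big).$$

Use $\Phi$, its conjugate counterpart and $(0,0,1)$ as a moving basis, with coordinates $(\beta,\bar\beta,\tilde h)$. Every exact real solution satisfies

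$$\frac d{dt}\big(|\beta|+|\tilde h|\big)\le\big(\operatorname{Re}\lambda+O(\sigma\varepsilon^3)\big)|\beta|+\big(-1+O(\varepsilon)\big)|\tilde h|.$$

The IP mode is thus stable for all $\alpha\ge\alpha_0$, including at the higher parametric resonances.

### 3.2 Stability of the OP mode

Take $\lambda$ in a small fixed disc about $i$ in Eq. (5). For $\alpha\ge\alpha_0$ and $n\ne0$, one has $|\Lambda_n(\lambda+in\omega)|\ge\text{const}\cdot\nu$. Set $v_0=1$ and eliminate the other coefficients by a Neumann series. This leaves

$$P(\lambda)=G_0+4\varepsilon^2\Big[\frac1{Q(\lambda+i\omega)}+\frac1{Q(\lambda-i\omega)}\Big]+O(\varepsilon^4/\nu).$$

Rouché's theorem gives a root $\lambda=i+O(\varepsilon^2/\nu)$. Now $1/P'(i)=-(1+i)/4$, and

$$\sum_\pm\operatorname{Re}\frac{1+i}{Q(i\pm i\Omega)}=\frac{2-\Omega}{(2\Omega-1)(\nu-2\Omega+2)}-\frac{2+\Omega}{(2\Omega+1)(\nu+2\Omega+2)}=\frac{4(2+2\nu-\nu^2)}{(4\nu-1)(\nu^2+4)}.$$

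Combining this with Eq. (4) gives

$$\operatorname{Re}\lambda=\frac{\varepsilon^2\,C(\alpha)}{2(16\nu^2-1)(\nu^2+4)}+O(\varepsilon^4/\nu),\tag{9}$$

where

$$C(\alpha)=32\nu^3-59\nu^2-80\nu-28=256\alpha^3+148\alpha^2-204\alpha-135.$$

By Descartes' rule, $C$ has exactly one positive root, $\alpha_*=0.9173\ldots$, and it is simple.

On $[\alpha_0,2]$ the limiting multipliers $e^{\pm i\pi/\Omega}$ are simple. Thus $p^{-1}\operatorname{Re}\lambda$ is analytic in $(p,\alpha)$ and changes sign exactly once. For $\alpha\ge2$, the main term of Eq. (9) exceeds a positive constant times $\varepsilon^2/\nu$, so it dominates the error uniformly. This proves the following.

**Theorem 1.** *There are $p_0>0$ and analytic functions*

$$\alpha_{IP}(p)=\frac{31p}{54}+O(p^2),\qquad \alpha_{OP}(p)=\alpha_*+O(p)$$

*such that, for $0<p<p_0$, both modes exist for every $\alpha>0$. The IP mode is unstable for $\alpha<\alpha_{IP}$ and stable for $\alpha>\alpha_{IP}$. The OP mode is stable for $\alpha<\alpha_{OP}$ and unstable for $\alpha>\alpha_{OP}$.*

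The uniformity in $\alpha$ also settles IP stability in networks. Let any number of these oscillators be joined by a connected network of springs with weighted Laplacian $L$. Diagonalizing $L$ gives the variational equation of Section 3.1, with $2\alpha$ replaced by each nonzero eigenvalue. The IP mode is stable if the least nonzero eigenvalue exceeds $2\alpha_{IP}(p)$, and unstable if it is smaller. The same $p_0$ serves for every network.

## 4 Slow flow and shooting method

Let $\alpha=\kappa p/2$, with $\kappa$ in a compact subset of $(0,\infty)$, and let a prime denote differentiation in $\tau=pt/2$. The origin of Eq. (1) has an attracting four-dimensional center manifold. The oscillators are uncoupled at $p=\alpha=0$, so the cubic coefficient of the normal form is the one found in Eq. (7). With $z_j=\sqrt{5p/18}\,(A_j+\bar A_j)+O(p)$, the normal form is

$$A_j'=i\varpi A_j+\tfrac12\big[1-(1+ic)|A_j|^2\big]A_j-\tfrac{i\kappa}2A_k+O(p),\qquad\varpi=\frac2p+O(1).\tag{10}$$

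The remainder estimate also holds for derivatives on bounded sets. Dropping the remainder gives the slow flow of [1]. Until Section 4.3, the shear may be any number $c>1/\sqrt3$.

Introduce the usual Stokes variables

$$S=\tfrac12(|A_1|^2+|A_2|^2),\qquad Z=\tfrac12(|A_1|^2-|A_2|^2),\qquad W=X+iY=\bar A_1A_2.$$

On the cone $S^2=Z^2+|W|^2$, $S>0$, the slow flow is

$$S'=S-S^2-Z^2,\qquad Z'=(1-2S)Z+\kappa Y,\qquad W'=(1-S)W+iZ(cW-\kappa).\tag{11}$$

It commutes with the reflection $(Z,Y)\to(-Z,-Y)$, so the set $Z=Y=0$ is invariant.

The IP and OP modes are the fixed points $S=1$, $Z=0$, $W=\pm1$. Their eigenvalues are $-1$ and the roots of $\lambda^2+\lambda+\kappa(\kappa\mp c)=0$. For $0<\kappa<c$, the IP point is a saddle with eigenvalues $\lambda>0$, $-1$ and $-1-\lambda$.

Put $u=Z/S$, $q=u^2$ and $w=1/S$. Then $w'=1+q-w$, so the slab $1/2\le S\le1$ is forward invariant. The function $J=2\kappa X-c|W|^2$ satisfies

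$$J'=(1-S)(J-c|W|^2).\tag{12}$$

Since $W'=-i\kappa Z\neq0$ at $W=0$, the zeros of $W$ are isolated. Consequently, on an orbit with $S<1$, once $J\le0$ it is negative at all later times.

Where $W\ne0$, define $\xi+i\eta=\kappa/\bar W$, so that $J=(2\xi-c)|W|^2$, and set

$$U=\eta-u,\qquad N=1+q-w,\qquad M=c-\xi,\qquad R=N+uU=1-w+u\eta.$$

In the time $s$ defined by $ds=S\,d\tau$, Eq. (11) gives

$$u_s=(1-q)U,\qquad w_s=wN,\qquad(\arg W)_s=uM,\tag{13a}$$
$$\xi_s=\xi R-u\eta M,\qquad\eta_s=\eta R+u\xi M,\tag{13b}$$
$$U_s=(u\eta-1+q)U+\eta N+u\xi M,\qquad N_s=2u(1-q)U-wN.\tag{13c}$$

For $u,\eta>0$, Eq. (13c) is a system for $(U,N)$ with positive off-diagonal coefficients, forced by $u\xi M$. If $U$ and $N$ both have the sign of the forcing, they keep that sign as long as the forcing does. The shooting argument rests on this fact.

### 4.1 The asymmetric fixed points

These points are known [4, 7], but information about one of their eigenvectors is needed. They satisfy $U=N=M=0$. Since $\xi^2+\eta^2=\kappa^2w^2/(1-q)$, this means

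$$\kappa^2=\frac{(1-q)(c^2+q)}{(1+q)^2}.\tag{14}$$

The derivative of the right side is $-[3c^2-1+(3-c^2)q]/(1+q)^3<0$. There is thus exactly one mirror pair for $0<\kappa<c$, born in a supercritical pitchfork at $\kappa=c$. Let $E$ be the member with $u>0$.

In the coordinates $(U,N,M)$, the linearization at $E$ is

$$\begin{pmatrix}2q-1&u&cu\\2u(1-q)&-1-q&0\\-cu&-c&q\end{pmatrix},$$

with characteristic polynomial

$$\chi(\ell)=\ell^3+2(1-q)\ell^2+\big[1+(c^2-5)q+q^2\big]\ell+q\big[3c^2-1+(3-c^2)q\big].$$

The Hurwitz determinant is

$$H(q)=2-(c^2+11)q+(9-c^2)q^2-2q^3.$$

We have $H(0)>0>H(1)$ and $H'(q)\le-\frac23(1-q)(17-9q)<0$ on $(0,1)$. Let $q_H$ be the unique root in this interval, and $\kappa_H$ the corresponding value in Eq. (14). Then $E$ is a sink for $\kappa_H<\kappa<c$. A complex pair crosses the imaginary axis at $\kappa_H$, and $E$ has two unstable directions for $\kappa<\kappa_H$. For $c=31/27$, $q_H\approx0.18205$ and $\kappa_H\approx0.9372$.

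Direct substitution gives

$$\chi(q-3)=-12(1-q)<0,\qquad\chi(-1-q)=2q(1-q)(1+2q+c^2)>0.$$

Hence there is an eigenvalue $\ell_0\in(q-3,-1-q)$. Every eigenvector has $N\ne0$, since $N=0$ forces $U=0$ and then $M=0$. The eigenvector of $\ell_0$ satisfies

$$U=\frac{\ell_0+1+q}{2u(1-q)}\,N,\qquad M=\frac{c(\ell_0+3-q)}{2(1-q)(q-\ell_0)}\,N,$$

so it has $UN<0$ and $MN>0$.

For $\kappa<\kappa_H$, every nonconstant orbit tending to $E$ is tangent to this eigenvector. For $\kappa=\kappa_H$, the only alternative is to approach exponentially an orbit spiralling slowly on the center manifold. In that case $N$ changes sign infinitely often, because $N$ does not vanish identically on the center eigenspace. This gives the following.

**Lemma.** *If $\kappa\le\kappa_H$ and a nonconstant orbit tends to $E$ with $N$ eventually of one sign, then eventually $UN<0$ and $MN>0$.*

### 4.2 The homoclinic bifurcation

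For $0<\kappa<c$, let $\Gamma$ be the branch of the unstable manifold of the IP point that starts with $Z,Y>0$. On it $1/2<S<1$. By Eq. (11), $Z$ stays positive up to and including the first zero of $Y$. Define the open set

$$\mathcal B=\{0<\eta<u,\quad c/2<\xi<c\}.$$

On its closure, $W\ne0$, $J\ge0$, $Y\ge0$, $U\le0$ and $\xi\le c$. Two classes of parameter values are distinguished.

- $\kappa$ is *outer* if $\Gamma$ reaches $\{J<0\}\cup\{Z<0\}$ without having met $\overline{\mathcal B}$.
- $\kappa$ is *inner* if $\Gamma$ reaches $\mathcal B$ with $Z>0$ until then, or if $\kappa>\kappa_H$ and $\Gamma$ tends to $E$ with $Z>0$ throughout.

The classes are disjoint, because $J<0$ persists, whereas $J>0$ on $\mathcal B$ and at $E$.

As $\tau\to-\infty$ on $\Gamma$,

$$\xi\to\kappa,\qquad U\sim\lambda u,\qquad N\sim\frac{2\lambda q}{1+2\lambda}.\tag{15}$$

Thus the initial part of $\Gamma$ avoids $\overline{\mathcal B}$, locally uniformly in $\kappa$. Both classes are then open, by continuous dependence and the stability of $E$ for $\kappa>\kappa_H$.

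Every $\kappa\le c/2$ is outer: $J$ starts from $2\kappa-c\le0$ and decreases by Eq. (12). Every $\kappa$ just below $c$ is inner, since $\Gamma$ then runs to $E$ along the center manifold of the pitchfork.

We now show that if $\kappa\in(c/2,c)$ is in neither class, then $\Gamma$ is homoclinic. The orbit is followed through three stages.

**Stage 1: $c/2<\xi<c$.** By Eq. (15), $\Gamma$ starts in this stage with $U,N>0$. The forcing in Eq. (13c) is positive, so these signs persist and $\eta>u>0$.

If the stage never ends, then $u$, $w$ and $\arg W$ increase and are bounded, so $\Gamma$ tends to $E$. Since $UN>0$, the Lemma gives $\kappa>\kappa_H$, and $\kappa$ is inner.

If the stage ends with $J=0$, which includes the case $W=0$, then $\kappa$ is outer. Otherwise it ends with $\xi=c$ and $\xi_s=cR>0$, and Stage 2 begins.

**Stage 2: $\xi>c$, $\eta>0$.** Here $W$ cannot reach zero. If $W(\tau_0)=0$, then $|W|^2$ has a zero of order exactly two at $\tau_0$, while Eq. (12) gives $J=O(|\tau-\tau_0|^3)$. This would force $\xi\to c/2$.

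The forcing in Eq. (13c) is now negative. At a first zero of $N$ one has $N_s\le0$, and hence $U\le0$. It follows that

$$\text{either } N>0 \text{ throughout the stage, or } U,N<0\text{ after the first zero of }N.\tag{16}$$

There are four cases.

*(a) The stage never ends.* Then $\arg W$ decreases and $w$ is eventually monotone, so both converge. On the limit set $w'=0$, so $q=w-1$ is constant there too. Thus $\Gamma$ tends to a fixed point with $\xi\ge c$, which must be $E$. Since $M<0$, both alternatives in (16) contradict the conclusion of the Lemma. Hence $\kappa>\kappa_H$, and $\kappa$ is inner.

*(b) The stage ends with $\xi=c$ and $\eta>0$.* There $\xi_s=cR\le0$. We claim that $U<0$. If $N$ vanished earlier, this follows from (16). Otherwise $N\ge0$, so $R\le0$ gives $U\le0$, and equality would place $\Gamma$ at $E$.

If $R=0$, then $N>0$, $\eta_s=0$ and

$$\xi_{ss}=cR_s=c\big[-wN+(1-q)\eta U\big]<0.$$

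This is impossible, since $\xi>c$ just before. Therefore $\xi_s<0$, the orbit enters $\mathcal B$, and $\kappa$ is inner.

*(c) The stage ends with $\xi=c$ and $\eta=0$.* Then $\xi_s=c(1-w)<0$, $\eta_s=0$ and $\eta_{ss}=-cu\,\xi_s>0$. Again $\Gamma$ enters $\mathcal B$.

*(d) The stage ends with $\xi>c$ and $\eta=0$.* Then $\eta_s<0$, and Stage 3 begins.

**Stage 3: $Y<0<Z$.** By invariance, $Y$ and $Z$ cannot vanish together. If $Z$ vanishes first, then $Z'=\kappa Y<0$ and $\kappa$ is outer.

If $Y$ vanishes first, then $Y'=Z(cX-\kappa)\ge0$. So $\kappa/c\le X<1$, that is, $\kappa<\xi\le c$. The orbit enters $\mathcal B$, directly if $\xi<c$ and as in case (c) if $\xi=c$. Thus $\kappa$ is inner.

If the stage never ends, both terms of $Z'=(1-2S)Z+\kappa Y$ stay negative, so both vanish on the limit set. A positive limit of $Z$ would force $S\equiv Z\equiv1/2$ and $W\equiv0$ there, which is not a solution. Hence $Z\to0$, $S\to1$ and $W\to\pm1$. If $W\to-1$, then $J$ becomes negative and $\kappa$ is outer. If $W\to1$, then $\Gamma$ is homoclinic. This exhausts the possibilities.

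An interval cannot be the union of two disjoint nonempty open sets. The set $\Sigma$ of values in neither class is therefore a nonempty compact subset of $(c/2,c)$, and every value in it is homoclinic.

**Splitting of the loop.** Fix $\kappa_0\in\Sigma$. Near the IP point, the equations

$$Z'=(1-2S)Z+\kappa Y,\qquad Y'=(cX-\kappa)Z+(1-S)Y$$

have positive off-diagonal coefficients and are close to a linear saddle. An orbit that reaches either quadrant $ZY\ge0$, with $(Z,Y)\ne0$, stays in that quadrant and grows until it leaves the neighborhood.

Inside this neighborhood, take a small cross-section $\Pi$ of the incoming loop. Let $n$ be a coordinate on $\Pi$ that vanishes on the local stable manifold and is positive on the side from which orbits leave along $\Gamma$.

The transitions between stages at $\kappa_0$ are transversal. For nearby $\kappa$, the orbit $\Gamma$ therefore meets $\Pi$ during Stage 3, at some $n=\delta(\kappa)$. By the quadrant property, $\kappa$ is inner, outer or in $\Sigma$ according as $\delta$ is positive, negative or zero.

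The local invariant manifolds depend analytically on $\kappa$, so $\delta$ is analytic. The non-isolated points of $\Sigma$ thus form an open and closed proper subset of $(0,c)$, which must be empty. So $\Sigma$ is finite. At some $\kappa_G\in\Sigma$, the function $\delta$ changes from negative to positive.

**Gluing.** If $c\le2\sqrt2$, then $\lambda(1+\lambda)=\kappa_G(c-\kappa_G)<2$, so $\lambda<1$. We use Shilnikov's estimate for passage near a saddle [11, Ch. 13]. For any $1<\gamma<1/\lambda$, an orbit starting on $\Pi$ exits at distance $O(|n|^\gamma)$ from the unstable manifold, and the passage map has first derivatives $O(|n|^{\gamma-1})$.

Points with $n>0$ return to $\Pi$. Points with $n<0$ reach its mirror image, and we reflect them back. The resulting map extends continuously to $n=0$, where its value is the point at which $\Gamma$ meets $\Pi$. For $\kappa$ near $\kappa_G$, it is a contraction of a small square in $\Pi$.

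Its fixed point satisfies $|n-\delta|\le|n|/2$, so $n$ has the sign of $\delta$. A fixed point with $n>0$ gives a mirror pair of cycles, and one with $n<0$ gives a single symmetric cycle. We have proved:

**Theorem 2.** *For every $c>1/\sqrt3$, there is $\kappa_G\in(c/2,c)$ at which Eq. (11) has a mirror pair of orbits homoclinic to the IP point, and across which their splitting changes sign. If also $c\le2\sqrt2$, as holds for $c=31/27$, then near these loops there are two stable mirror cycles for $\kappa$ slightly above $\kappa_G$, and one stable symmetric cycle for $\kappa$ slightly below.*

### 4.3 The separatrix and weak coupling

From now on $c=31/27$.

Suppose first that $\kappa>c$, so that both modes are sinks. For $u\ge0$ and $S\le1$, the Cauchy–Schwarz inequality gives

$$(Y/S)_s=u\Big[\frac{uY+cX}S-\kappa w\Big]\le u\Big[\sqrt{(c^2+q)(1-q)}-\kappa\Big]\le-(\kappa-c)u.$$

Consider an orbit starting in the slab with $Z=0$ and $Y>0$. Either it returns transversally to $Z=0$, with $Y<0$, or $\int u\,ds<\infty$ and it tends to one of the sinks.

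Put $m=X/S$. Let $K$ send the initial value of $(S,m)$ to its value at the return, or to its limit $(1,\pm1)$ if there is no return. The map $K$ is continuous, by transversality and the stability of the sinks.

The function $F=(2\kappa X/c+Z^2+S)/(3S)$ satisfies

$$F_s=q(F-S),\qquad F\big|_{Z=0}=\tfrac13(1+2\kappa m/c).$$

Consider the rectangle $1/2\le S\le1$, $0\le m\le c/\kappa$.

- On the side $m=0$, we have $F=1/3<1/2$. So $F$ decreases and $K$ lowers $m$.
- On the side $m=c/\kappa$, we have $F=1$. So $F$ increases and $K$ raises $m$.
- Every return has $1/2<S<1$, and a point without a return is not fixed.

The fixed point index of $K$ on the rectangle is therefore $-1$. Each fixed point gives a symmetric cycle by reflection. These cycles cannot all be asymptotically stable, since each would then have index $+1$.

Suppose next that $a=\kappa/c\le1/8$. An orbit with $S>1$ forever has $w'\ge q$, so $\int q\,d\tau<\infty$ and it tends to the IP or OP point. An orbit reaching $\{S\le1,\ J\le0\}$ does the same, by Eq. (12) and LaSalle's principle.

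For any other orbit, the limit set consists of full orbits in the slab with $J\ge0$, that is, $|W-a|\le a$. On these $|W|\le1/4$. The equation $S'=S-2S^2+|W|^2$ then gives $S<0.56$, and the cone relation gives $|Z|>0.43$.

By symmetry take $Z>0$. Let $\Delta$ denote the difference between such a full orbit and $E$, which obeys the same bounds, and put $r=\sup|\Delta W|$. In the equation for $\Delta S$, the damping is at least $1$ and the forcing at most $r/2$. Hence $|\Delta S|\le r/2$. The cone relation then gives $|\Delta Z|\le1.06r/0.86\le1.24r$. Finally,

$$\Delta W'=(1-S+icZ)\Delta W-W_E\,\Delta S+ic(W_E-a)\Delta Z.$$

The last two terms total at most $0.31r$, while $1-S>0.44$. Integrating backward from $\tau=+\infty$ gives $0.44r\le0.31r$, so $r=0$. Thus the limit set is $E$ or its mirror image. These points and the IP point are hyperbolic saddles, whose stable manifolds have measure zero.

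**Theorem 3.** *Let $c=31/27$. For every $\kappa>c$, Eq. (11) has a symmetric cycle that is not asymptotically stable. For $0<\kappa\le c/8$, every orbit tends to a fixed point, and almost every orbit tends to the OP point.*

### 4.4 Return to the full system

The fixed point $E$ and the loops and cycles of Theorem 2 stay away from the invariant set $A_1=-A_2$. Near them, $\theta=\arg(A_1+A_2)$ can serve as the independent variable. Eq. (10) becomes

$$\frac{d\mathbf x}{d\theta}=\frac p2\big[f(\mathbf x,\kappa)+O(p)\big],$$

where $f$ is the field of Eq. (11) and the remainder is $2\pi$-periodic in $\theta$.

By the averaging theorems [12, Ch. 4], hyperbolic fixed points and cycles of $f$ persist for small $p$ as periodic orbits and invariant two-tori of the same stability type. The local stable and unstable manifolds of these periodic orbits converge to those of the fixed points as $p\to0$.

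Choose $\kappa_-<\kappa_G<\kappa_+$, arbitrarily close together, with $\delta(\kappa_-)<0<\delta(\kappa_+)$. Select a point near $\Gamma$ on the local unstable manifold of the IP mode, depending continuously on $\kappa$. Follow it for a number of revolutions in $\theta$, independent of $\kappa$, that brings it near $\Pi$.

Its signed distance from the local stable manifold is continuous in $\kappa$. For small $p$ this distance has opposite signs at $\kappa_\pm$, so it vanishes in between.

**Theorem 4.** *For all small $p$, Eq. (1) has an orbit homoclinic to the IP mode at some $\alpha=(\kappa_G/2+o(1))p$. Moreover, for fixed $\kappa=2\alpha/p$ and sufficiently small $p$, it has:*

1. *two asymmetric periodic motions, stable if $\kappa_H<\kappa<c$ and unstable if $0<\kappa<\kappa_H$;*
2. *two attracting mirror-image tori if $\kappa$ is slightly above $\kappa_G$;*
3. *an attracting symmetric torus if $\kappa$ is slightly below $\kappa_G$.*

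## 5 Conclusions

For small $p$, the IP and OP modes are both stable in the single window $\alpha_{IP}<\alpha<\alpha_{OP}$, and neither changes stability anywhere else. The upper end of the window stays of order one as $p\to0$. This explains why a slow flow built on $\alpha=O(p)$ cannot detect it. Table 1 lists the results beside the values reported in [1].

**Table 1.** Behavior of the system as $\alpha$ decreases.

| Value of $\alpha$ for small $p$ | Proved here | Reported in [1] at $p=0.1$ |
|---|---|---|
| $0.9173\ldots+O(p)$ | only stability change of the OP mode | $0.88$ |
| above $31p/54$ | separatrix cycle exists (slow flow) | seen numerically |
| $31p/54+O(p^2)$ | only stability change of the IP mode | $0.057$ |
| $\kappa_Hp/2\approx0.4686\,p$ | asymmetric motions lose stability | $0.0468$ |
| $\kappa_Gp/2\in(31p/108,\ 31p/54)$ | homoclinic gluing, with attracting tori on both sides | $0.0436$ |
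| at most $31p/432$ | OP mode attracts almost every orbit (slow flow) | only stable motion below $0.0415$ |

Several questions remain open. The bound $p_0$ is not quantified, so the theorems do not certify the particular value $p=0.1$. The uniqueness of $\kappa_G$, its position relative to $\kappa_H$, and the criticality of the Hopf bifurcation are not proved. The collision of the stable symmetric cycle with the separatrix also still rests on the numerical evidence of [1].
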